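\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\scri}{\mathcal I^+}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{Cosmological horizons, Noether charges\\ and the reconstruction of spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The de Sitter horizon carries infinitely many Noether charges, associated with supertranslations and superrotations, and their zero mode gives the Gibbons--Hawking entropy. We determine how much information the other charges contain. We treat the full vacuum Einstein equations in four dimensions, for any observer who reaches a smooth future infinity. No symmetry or analyticity is assumed, and gravitational waves may cross the horizon. We prove that the superrotation charges with $l\geq2$, as functions of time, determine the observer's late-time causal patch up to isometry. We also find exactly which histories of these charges occur: the coefficients of $e^{-nHv}$ with $2\leq l\leq n-1$ are free, and so is a rapidly decreasing remainder. The charges therefore parametrize the nonlinear solution space. When the data at infinity are analytic, they also determine the geometry behind the horizon, near the observer's endpoint. In five dimensions the reconstruction fails, and we construct non-isometric patches all of whose charges agree.
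\end{abstract}

\section{Introduction}

An observer in a universe with a positive cosmological constant receives signals from only part of it. The boundary of that part is the cosmological horizon, to which Gibbons and Hawking assigned a temperature and an entropy $S=\mathcal A/4G$ \cite{GH}. Whatever crosses this surface is lost to the observer, so one would like to know whether the horizon keeps a record of it.

Horizon symmetries offer a candidate for such a record. Black hole horizons admit supertranslations and superrotations \cite{DGGP}, and the associated charges have been proposed as carriers of information \cite{HPS}. Donnay and Giribet \cite{DG} found the same symmetry at cosmological horizons. They derived its charges for isolated horizons, evaluated them on de Sitter space and on Schwarzschild and Taub--NUT generalizations, and identified the zero mode with the entropy times the temperature. They left open how much information the symmetry encodes, and whether any of it concerns the region behind the horizon.

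Later work has enlarged the algebra and extended it to arbitrary non-extremal horizons \cite{Grumiller}. Charges and balance laws are also available for null surfaces crossed by radiation \cite{flux}. These laws compute the charges from the geometry. Less is known in the opposite direction. Multipole moments determine the intrinsic geometry of a non-expanding horizon \cite{AKKL}, and at null infinity celestial charges have been related to the multipoles from which a metric is reconstructed perturbatively \cite{COS}. We know of no result that recovers a radiating solution of the nonlinear equations from its horizon charges alone, or that says which values of the charges can occur.

Here we do both, for cosmological horizons in vacuum. The basic observation is that on a two-sphere the balance law for superrotations can be solved for the shear. The charges thus determine the radiation through the horizon. We then show that this radiation determines the patch, and that it can be prescribed.

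The second step draws on earlier ideas. Null data at the vertex of a light cone go back to Penrose \cite{PR}, and the nonlinear problem at past timelike infinity with $\Lambda=0$ was solved by Friedrich and by Chru\'sciel and Paetz \cite{cone}. Solving the field equations to infinite order on a null surface and then removing the error is Rendall's method \cite{Rendall}. Hintz \cite{Hintz} removed rapidly decreasing errors by evolving backwards from de Sitter infinity. Hintz and Xie \cite{HX} described de Sitter quasinormal modes through Taylor series at the observer's endpoint.

The paper is organized as follows. Section 2 describes the spacetimes. Section 3 introduces the charges and states the result, which is proved in Section 4. In Section 5 we apply it to the entropy and to the region behind the horizon, and show that it fails in five dimensions. We conclude in Section 6.

\section{Asymptotically de Sitter space}

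We set the Hubble constant $H$ to one, so that $\Lambda=3$, and write $E(g)={\rm Ric}(g)-3g$. In flat slicing de Sitter space is $g_{\rm dS}=\tau^{-2}\eta$, with $\eta=-d\tau^2+dx^idx^i$. The coordinate $\tau>0$ decreases towards the future, and $\scri$ lies at $\tau=0$. Put $X=(\tau,x)$. An observer who ends at the point $p=\{X=0\}$ sees the region $|x|\leq\tau$.

More generally, consider metrics
\begin{equation}\label{class}
g=\tau^{-2}\bar g,\qquad \bar g=\eta+O(|X|^2),
\end{equation}
with $\bar g$ smooth up to $\tau=0$ near $p$. The \emph{horizon} $\HH$ is the past light cone of $p$, and the \emph{patch} $\PP$ is the region it bounds, including $\HH$. We call the patch \emph{regular} if $E(g)=0$ on $\PP$. No equation is imposed behind the horizon. Unless we say otherwise, all statements concern late times, meaning a sufficiently small neighborhood of $p$.

Every point of a smooth $\scri$ of a vacuum spacetime defines a regular patch. To obtain (\ref{class}), choose a metric in the conformal class of $\scri$, normal coordinates for it at $p$, and the gauge (\ref{FG}) below. In particular, by Friedrich's stability theorem \cite{Friedrich}, every observer in a small smooth vacuum perturbation of de Sitter space has a regular patch. The choice of coordinates plays the role of a Bondi frame. We call a change of coordinates \emph{frame preserving} if it has the form
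\begin{equation}\label{fp}
\tau\to\tau\big(1+O(|X|^2)\big),\qquad x\to x+O(|X|^3).
\end{equation}

Late times are best described with $t=-\log\tau$ and $y=x/\tau$, in which
\begin{equation}
g_{\rm dS}=-dt^2+|dy-y\,dt|^2,\qquad g=g_{\rm dS}+O(e^{-2t}).
\end{equation}
The components of $g$ are smooth functions of $(e^{-t},y)$, and we work in $|y|\leq2$. We call a quantity \emph{negligible} if it and all its derivatives are $O(e^{-Nt})$ for every $N$. A smooth change of $\bar g$ changes $g$ negligibly exactly when its Taylor series at $p$ vanishes.

A metric (\ref{class}) for which $E(g)$ is negligible will be called a \emph{formal solution}. Regular patches are formal solutions, because $\tau^2E(g)$ is smooth in $X$ and vanishes on an open cone with vertex $p$.

We use the Starobinsky--Fefferman--Graham theorem \cite{FG} at the level of Taylor series at $p$. After a change of coordinates, every formal solution reads
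\begin{equation}\label{FG}
\bar g=-d\tau^2+h+\tau^2h_{(2)}+\tau^3D+\dots,\qquad {\rm tr}_hD=0,\quad \dv_hD=0 .
\end{equation}
Conversely, any formal pair $(h,D)$ obeying these two constraints gives a unique such series. Its coefficients are universal polynomials in $h$, $h^{-1}$, $D$ and their derivatives. The change of coordinates is frame preserving, since (\ref{class}) already has the form (\ref{FG}) up to $O(|X|^2)$, and it leaves $h=\delta+O(|x|^2)$. By scaling, the part of $\bar g$ of degree $n$ in $X$ involves only the parts of $h$ of degree at most $n$ and the parts of $D$ of degree at most $n-3$.

\section{Charges on a radiating horizon}

\subsection{Horizon boundary conditions}

The generators of $\HH$ are the $\bar g$-geodesics $X=s\,(1,z)+O(s^3)$, where $z$ lies on the unit sphere $(S^2,\gamma)$ and $s$ is affine for $\bar g$. An affine parameter for $g$ is $V=-\int ds/\tau^2=1/s+O(s)$. We set $v=\log V$. The coordinates $(v,z)$ on $\HH$ are then characterized by
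\begin{equation}\label{frame}
e^v\ \text{is affine},\qquad X=e^{-v}(1,z)+O(e^{-3v}).
\end{equation}
They are unaffected by (\ref{fp}), and $X$ is a smooth function of $(e^{-v},z)$. The generator $\ell=\partial_v$ has surface gravity $\kappa=1$.

Null geodesics orthogonal to the cuts of constant $v$ give Gaussian null coordinates,
\begin{equation}\label{GNC}
\begin{gathered}
g=2\,dv\,d\rho-\alpha\,dv^2+2\beta_A\,dv\,dz^A+q_{AB}\,dz^Adz^B,\\
\alpha=2\rho+O(\rho^2),\qquad \beta_A=-2\rho\,\omega_A+O(\rho^2),
\end{gathered}
\end{equation}
with the patch on the side $\rho\geq0$. For de Sitter space, $\rho=1-|y|$, $v=t-\log\frac{1+|y|}2$, $\alpha=2\rho-\rho^2$, $\beta=0$ and $q=(1-\rho)^2\gamma$. Geodesics depend smoothly on the metric. Hence, on $|\rho|\leq1/2$, the general chart and coefficients differ from these by $O(e^{-2v})$ with all derivatives. A negligible change of $g$ changes them negligibly.

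Equation (\ref{GNC}) is the null form of the boundary conditions used in \cite{DG,DGGP}, where $-2\omega_A$ is called $\theta_A$. The difference is that the leading coefficients now depend on $v$. Except in Section 4.3, $q$ will denote the value at $\rho=0$. We call $(q,\omega)$ the \emph{horizon data}.

\subsection{Noether charges}

Define the area density $w=\sqrt q/\sqrt\gamma$ and the one-form $j=w\,\omega$. The charge of a supertranslation $T(z)$ and a superrotation $Y^A(z)$, evaluated on the cut at time $v$, is \cite{DG,DGGP}
\begin{equation}\label{Q}
Q[T,Y](v)=\frac1{8\pi G}\oint d^2z\sqrt\gamma\,\big(\kappa\,T\,w+Y^Aj_A\big).
\end{equation}
In particular $Q[1,0]=\frac{\kappa}{2\pi}S$. We let $Y$ be any smooth vector field, as in \cite{Grumiller}, so that knowing all the charges amounts to knowing $w$ and $j$. Holomorphic superrotations with poles carry the same information. Indeed, in a stereographic coordinate the fields $(z-z_0)^{-1}\partial_z$, used at null infinity in \cite{KMRS}, give the Cauchy transform of $\sqrt\gamma\,j_z$.

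Let a dot denote $\partial_v$, and define the expansion $\theta$ and the trace-free shear $\sigma$ by $\dot q=2\sigma+\theta q$. On $\HH$, the equations $E_{vv}=0$ and $E_{vA}=0$ are those of Raychaudhuri and Damour \cite{GJ},
\begin{align}
\dot\theta&=\theta-\tfrac12\theta^2-|\sigma|^2,\label{Ray}\\
\partial_vj&=-w\big(\dv_q\sigma-\tfrac12d\theta\big).\label{Dam}
\end{align}
We refer to them as the \emph{constraints}. They show that the charges are conserved when $\sigma=\theta=0$, and they give the fluxes otherwise. We also need the Sachs equation, in which $C$ is the Weyl tensor:
\begin{equation}\label{Sachs}
\ddot q_{AB}-\dot q_{AB}-\tfrac12\,q^{CD}\dot q_{AC}\dot q_{BD}=-2\,C(\ell,\partial_A,\ell,\partial_B).
\end{equation}
For a formal solution all three equations hold up to negligible terms.

\subsection{Completeness of the charges}

One-forms on $(S^2,\gamma)$ decompose into the harmonics $dY_{lm}$ and $*dY_{lm}$, with $l\geq1$. Let $\Pi$ be the projection onto $l\geq2$. Then $\Pi j$ consists of all the superrotation charges except the six that belong to global conformal transformations. Let
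\begin{equation}
\YY_n={\rm span}_{\mathbb R}\{dY_{lm},\,*dY_{lm}\ :\ 2\leq l\leq n-1\},\qquad \dim\YY_n=2(n^2-4),
\end{equation}
with real harmonics $Y_{lm}$. Since $j$ is smooth in $e^{-v}$, it has an asymptotic series. We will see that it starts at third order:
\begin{equation}
j\sim\sum_{n\geq3}j_n(z)\,e^{-nv}.
\end{equation}
We denote by $a_n$ the component of $j_n$ in $\YY_n$.

\begin{theorem}
In four-dimensional vacuum gravity with $\Lambda>0$, the following hold at late times.
\begin{enumerate}
\item[(A)] Two regular patches with the same history $\Pi j(v)$ are isometric. The isometry is the identity on $\HH$ in the coordinates $(v,z)$.
\item[(B)] Every sequence $a_n\in\YY_n$, $n\geq3$, occurs for some regular patch. It determines the asymptotic series of all the charges.
\item[(C)] If $\Pi j$ is the history of a regular patch, and $\delta j(v)$ is any negligible one-form with $l\geq2$, then $\Pi j+\delta j$ is the history of a regular patch.
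\end{enumerate}
\end{theorem}

Thus a smooth $l\geq2$ history occurs if and only if it has the asymptotic series fixed by its own coefficients $a_n$, and it then occurs for exactly one patch. No growth condition on the $a_n$ is needed.

\section{Reconstruction}

The proof has three steps. We first recover the horizon data from the charges, then the Taylor series of the metric at $p$, and finally the metric in the patch.

\subsection{From the charges to the horizon}

A symmetric, trace-free, divergence-free tensor on a surface is the real part of a holomorphic quadratic differential, and the sphere has none. The operator $\dv_q$ on trace-free symmetric tensors is therefore elliptic and injective, so that
\begin{equation}\label{ell}
\|\sigma\|_{H^1}\leq C\,\|\dv_q\sigma\|_{L^2}.
\end{equation}
The constant is uniform over compact families of metrics. For $q=\gamma$ the cokernel consists of the conformal Killing fields, so the range is exactly the space $l\geq2$.

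\begin{lemma}\label{L1}
(i) Two solutions of the constraints on an interval of $v$ that have the same $w$ and $j$, and the same $q$ at one time, are equal.

(ii) Let $(q_0,\omega_0)$ be the horizon data of a formal solution. Let $j_*(v)$ be an $l\geq2$ one-form such that $j_*-\Pi j_0$ is negligible. At late times there is exactly one solution of the constraints that has $\Pi j=j_*$ and differs negligibly from $(q_0,\omega_0)$.
\end{lemma}

\begin{proof}
(i) The expansions agree because $\theta=\partial_v\log w$. Then (\ref{Dam}) gives $\dv_q\sigma=\dv_{q'}\sigma'$. Let $\sigma''$ be the $q$-trace-free part of $\sigma'$. We have
\[
\dv_q(\sigma-\sigma'')=(\dv_{q'}-\dv_q)\sigma'+\dv_q(\sigma'-\sigma'').
\]
On compact time intervals, both $\|\sigma'-\sigma''\|_{H^1}$ and the $L^2$ norm of the right side are at most $C\|q-q'\|_{H^1}$. By (\ref{ell}), $\|\dot q-\dot q'\|_{H^1}\leq C\|q-q'\|_{H^1}$. Gr\"onwall's inequality gives $q=q'$, and then $\omega=j/w=\omega'$.

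(ii) Fix a Sobolev index $k\geq3$. At $q=\gamma$, the map $\sigma\mapsto\Pi(w\dv_q\sigma)$ is an isomorphism from trace-free $H^k$ tensors onto $\Pi H^{k-1}$. It depends smoothly on $q\in H^k$, once we identify $q$-trace-free and $\gamma$-trace-free tensors by projection. For $q$ near $\gamma$ we can thus solve
\[
\Pi\big[w(\dv_q\sigma-\tfrac12d\theta)\big]=-\partial_vj_*
\]
for $\sigma\in H^k$, as a smooth function of $(q,\theta,\partial_vj_*)\in H^k\times H^k\times H^{k-1}$. No derivative is lost. The equation $\dot q=2\sigma+\theta q$ and (\ref{Ray}) then form an ordinary differential equation $\dot U=F(v,U)$ for $U=(q,\theta)$ in $H^k$. Near $(\gamma,0)$ it has a Lipschitz constant $L$ that is uniform at late times.

The pair $U_0=(q_0,\theta_0)$ solves this equation up to a negligible error. A solution $U_0+\delta U$ with negligible $\delta U$ is a fixed point of
\[
\delta U\mapsto-\int_v^\infty\big[F(v',U_0+\delta U)-\dot U_0\big]dv' .
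\]
For $N>2L$ and late times, this map is a contraction of the unit ball of the norm $\sup_ve^{Nv}\|\delta U\|_{H^k}$. By uniqueness, the fixed points for different $k$ and large $N$ agree at late times.

They are also smooth on one common half-line. As long as the $H^3$ norms of $q-\gamma$, $\theta$ and $\partial_vj_*$ are small, elliptic regularity and the Moser inequalities give
\[
\|\sigma\|_{H^k}\leq C_k\big(\|q\|_{H^k}+\|\theta\|_{H^k}+\|\partial_vj_*\|_{H^{k-1}}\big).
\]
This is linear in the top norms, so none of them can blow up at a finite time. Time derivatives of $\delta U$ are negligible by the equation. Finally, integrating (\ref{Dam}) from $v=\infty$ gives the unique $j$ that tends to zero. It satisfies $\Pi j=j_*$, and $j-j_0$ is negligible.
\end{proof}

Part (i) needs neither smallness nor asymptotic conditions. It applies to any smooth spherical horizon in vacuum, including those of perturbed black holes.

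\subsection{The late-time expansion}

\begin{lemma}\label{L2}
Consider formal solutions up to negligible differences and frame-preserving changes of coordinates. The map $g\mapsto(a_n)_{n\geq3}$ is a bijection from this set onto $\prod_{n\geq3}\YY_n$.
\end{lemma}

\begin{proof}
\emph{Comparison at leading order.} Take two formal solutions in the gauge (\ref{FG}) with
\[
\bar g'-\bar g=K+O(|X|^{n+1}),
\]
where $K$ is homogeneous of degree $n\geq2$. Then $\tau^{-2}K$ solves the Einstein equations linearized about de Sitter space. It is determined by the leading differences of the data: $\delta h$, of degree $n$, and $\delta D$, which has degree $n-3$ and is transverse and traceless.

Let $\WW$ be $\tau^{-1}$ times the linearized Weyl tensor of $\eta+K$. We use the following standard facts \cite{Friedrich}. The tensor $\WW$ is regular at $\tau=0$, so here it is a polynomial of degree $n-3$. It satisfies the spin-two equation $\partial^a\WW_{abcd}=0$ of Minkowski space. Its electric and magnetic parts at $\tau=0$ are nonzero multiples of $\delta D$ and of the linearized Cotton--York tensor of $\delta h$. Define on the sphere the trace-free tensor
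\begin{equation}
\psi_{AB}(z)=\WW(\nu,\partial_Az,\nu,\partial_Bz)\big|_{X=\nu},\qquad\nu=(1,z).
\end{equation}

The Christoffel symbols of $\bar g$ and $\bar g'$ differ by $O(|X|^{n-1})$. Their generators therefore differ by $O(s^{n+1})$, and their affine parameters $V$ by $O(s^{n-1})$. It follows that the two embeddings $(v,z)\mapsto(t,y)$ differ by $O(e^{-nv})$, and so do the horizon data. Write $\delta q_n$ and $\delta j_n$ for the coefficients of $e^{-nv}$ in the differences.

To leading order $\ell=-e^{-v}\nu$ and $\partial_A=e^{-v}\partial_Az$, and the physical Weyl tensors differ by $\tau^{-1}\WW$. So the values of $C(\ell,\partial_A,\ell,\partial_B)$ differ by $e^{-nv}\psi_{AB}+O(e^{-(n+1)v})$. Equation (\ref{Sachs}) gives $n(n+1)\,\delta q_n=-2\psi$. This is trace-free, so (\ref{Dam}) gives $\delta j_n=-\frac12\dv_\gamma\delta q_n$. Hence
\begin{equation}\label{key}
\delta j_n=\frac{\dv_\gamma\psi}{n(n+1)} .
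\end{equation}
For $n=2$ we have $\WW=0$. Comparison with de Sitter space then shows that $j=O(e^{-3v})$.

\emph{Range and kernel of (\ref{key}).} Put $m=n-3$. Homogeneous spin-two polynomials of degree $m$ correspond bijectively to their Cauchy data at $\tau=0$, which are pairs of transverse traceless polynomials. On $\mathbb R^3$, the sequence formed by the conformal Killing operator, the linearized Cotton--York operator and the divergence is exact \cite{Beig}. Taking Taylor coefficients shows that it is also exact on homogeneous polynomials. Therefore every $\WW$ arises from some $(\delta h,\delta D)$. Moreover, $\WW=0$ exactly when
\begin{equation}\label{gauge}
\delta D=0,\qquad\delta h_{ij}=\partial_i\xi_j+\partial_j\xi_i+2f\delta_{ij},
\end{equation}
for homogeneous polynomials $\xi$ and $f$ of degrees $n+1$ and $n$.

In spinor form, the $m$-th derivative of $\WW$ is an arbitrary constant spinor that is totally symmetric in $m+4$ unprimed and in $m$ primed indices \cite{PR}. The complex component of $\psi$ at $\nu=o\bar o$ is, up to a constant, its contraction with $m+4$ factors of $o$ and $m$ factors of $\bar o$. A symmetric spinor is determined by these contractions, so $\WW\mapsto\psi$ is injective. This map commutes with rotations, under which the spinor decomposes as
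\[
\tfrac{m+4}2\otimes\tfrac m2=2\oplus3\oplus\dots\oplus(m+2).
\]
Each $l\geq2$ occurs once among the complex functions of spin weight two. So $\psi$ ranges over all trace-free tensors with $2\leq l\leq n-1$. We conclude that the linear map $(\delta h,\delta D)\mapsto\delta j_n$ has range $\YY_n$ and kernel (\ref{gauge}).

\emph{Surjectivity.} The constraints in (\ref{FG}) prescribe the flat trace and divergence of each homogeneous part of $D$ in terms of lower-degree data. They can always be solved. Indeed, the divergence maps trace-free polynomial tensors onto polynomial vectors. Its adjoint, for the inner product in which $\partial_i$ is adjoint to $x_i$, is the injective map $u_i\mapsto x_{(i}u_{j)}-\frac13\delta_{ij}\,x\cdot u$.

Suppose then that the data contributing to degrees below $n$ have been chosen. Take any solution of the constraints at the next degree. Adding a suitable $(\delta h,\delta D)$ gives $a_n$ any desired value, and does not change the earlier coefficients. Induction produces a formal series, and Borel's lemma gives a smooth $\bar g$ with that series.

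\emph{Injectivity.} Suppose that two formal solutions have the same $a_n$ for all $n$, and that they agree below degree $n$. Then $\delta j_n$ lies in $\YY_n$ and has no component in $\YY_n$, so it vanishes. Hence (\ref{gauge}) holds. A diffeomorphism and a conformal rescaling of $\scri$, generated by $\xi$ and $f$, remove $\delta h$. They change $D$ only in degrees at least $n$. They also induce a frame-preserving change $X\to X+O(|X|^{n+1})$ of the coordinates (\ref{FG}). After it, the two solutions agree through degree $n$.

These changes compose to a formal power series, which Borel's lemma realizes by a smooth change (\ref{fp}). The two metrics then differ negligibly.
\end{proof}

\subsection{From the horizon to the patch}

\begin{lemma}\label{L3}
Let $g_0$ be a formal solution, and let $(q,\omega)$ be a solution of the constraints that differs negligibly from the horizon data of $g_0$. Then there is a regular patch $g$ with horizon data $(q,\omega)$ such that $g-g_0$ is negligible. Any two such patches are isometric at late times, by a map that is the identity on $\HH$ in the coordinates $(v,z)$.
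\end{lemma}

\begin{proof}
We repeatedly use one fact. A linear equation $\dot u+Mu=f$, with $M$ bounded together with its derivatives and $f$ negligible, has exactly one negligible solution. It is found by integrating from $v=\infty$.

\emph{Transverse derivatives.} Write $g_0$ in the form (\ref{GNC}). Change $q$ and $\partial_\rho\beta$ at $\rho=0$, negligibly, to the prescribed values. The nonzero components of the inverse metric are
\[
g^{v\rho}=1,\qquad g^{\rho\rho}=\alpha+|\beta|^2,\qquad g^{\rho A}=-\beta^A,\qquad g^{AB}=q^{AB}.
\]
Note that $g^{\rho\rho}$ and $g^{\rho A}$ vanish at $\rho=0$. The second derivatives in the Ricci tensor are
\[
\tfrac12g^{\lambda\varsigma}\big(\partial_\lambda\partial_\mu g_{\varsigma\nu}+\partial_\lambda\partial_\nu g_{\varsigma\mu}-\partial_\lambda\partial_\varsigma g_{\mu\nu}-\partial_\mu\partial_\nu g_{\lambda\varsigma}\big).
\]
For $m\geq0$, add $\rho^{m+1}\hat q$, $\rho^{m+2}\hat\beta$ and $\rho^{m+2}\hat\alpha$ to $q$, $\beta$ and $\alpha$, where the hatted quantities depend on $(v,z)$. Counting powers of $\rho$ gives
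\begin{equation}\label{hier}
\begin{aligned}
\delta E_{AB}&=-(m+1)\rho^m\,(\partial_v\hat q+M_m\hat q)_{AB}+O(\rho^{m+1}),\\
\delta E_{\rho A}&=\rho^m\big(\tfrac12(m+1)(m+2)\,\hat\beta_A+L_A\hat q\big)+O(\rho^{m+1}),\\
\delta E_{\rho v}&=\rho^m\big(-\tfrac12(m+1)(m+2)\,\hat\alpha+L\hat q\big)+O(\rho^{m+1}).
\end{aligned}
\end{equation}
Here $M_m$ is a matrix, and $L_A$ and $L$ are differential operators in $(v,z)$. All their coefficients are bounded together with their derivatives. No angular derivative of $\hat q$ appears in the first line, because $\partial_A\partial_\rho q$ is multiplied there by $g^{\rho A}$. Products of two factors $\partial_\rho q$ come with $\alpha$ or $\beta$ in these components, so the right sides are linear even for $m=0$.

The system (\ref{hier}) is triangular. At each order there is thus a unique negligible choice of $(\hat q,\hat\beta,\hat\alpha)$ that cancels the $\rho^m$ terms of $E_{AB}$, $E_{\rho A}$ and $E_{\rho v}$. Sum these corrections with cutoffs $\chi(\lambda_m\rho)$ supported in $|\rho|<1/2$. Take $\lambda_m$ so large that, for $m\geq1$, the $m$-th term has $C^m$ norm at most $2^{-m}$ after multiplication by $e^{mv}$. We obtain a smooth metric $g_1$, with $g_1-g_0$ negligible, for which those three components vanish to infinite order on $\HH$.

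The other components follow from the Bianchi identity $\nabla^\mu E_{\mu\nu}=\frac12\partial_\nu\,{\rm tr}E$, in which ${\rm tr}E=g^{\rho\rho}E_{\rho\rho}+O(\rho^\infty)$. Suppose that $E_{\rho\rho}=O(\rho^m)$ and that $E_{vA}$ and $E_{vv}$ are $O(\rho^{m+1})$. For $m=0$ this is the statement that the constraints hold. The $\rho$ component of the identity is then a homogeneous equation $\dot u+Mu=0$ for the $\rho^m$ coefficient of $E_{\rho\rho}$. That coefficient is negligible, so it vanishes. The $A$ and $v$ components now show that $\partial_\rho E_{vA}$ and $\partial_\rho E_{vv}$ are $O(\rho^{m+1})$, which closes the induction. Hence $E(g_1)$ is negligible and vanishes to infinite order on $\HH$.

\emph{Backward evolution.} In the coordinates $(t,y)$, consider a system
\begin{equation}\label{wave}
\mathcal G^{\mu\nu}(u)\,\partial_\mu\partial_\nu u=F(u,\partial u)+f,\qquad \mathcal G(0)=g_1^{-1},\quad F(0,0)=0 .
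\end{equation}
Assume that the explicit dependence on $(t,y)$ is bounded with all derivatives, and that $f$ is smooth, negligible and supported in $\PP$. We claim that at late times (\ref{wave}) has exactly one negligible solution supported in $\PP$.

Cut $f$ off at a large time $t_1$ and solve backwards with zero data. Since $\PP$ is a past set, finite speed of propagation keeps the support in $\PP$. The slices of constant $t$ are uniformly spacelike. As long as $\|(u,\partial u)\|_{H^4}$ is small, the standard energy estimates \cite{Sogge} give, for every $k$,
\[
\|(u,\partial u)(t)\|_{H^k}\leq C_k\int_t^\infty e^{C_k(t'-t)}\|f(t')\|_{H^k}\,dt' .
\]
The right side is negligible and independent of $t_1$. The solutions therefore exist on a fixed range $t\geq t_0$, and a subsequence converges to a negligible solution as $t_1\to\infty$.

The difference of two negligible solutions obeys a homogeneous linear wave equation. Its energy at time $t$ is at most $Ce^{C(t'-t)}$ times its energy at time $t'$. Letting $t'\to\infty$ shows that it vanishes, which proves the claim.

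\emph{Existence.} Put $g=g_1+u$ and $Z_\mu=g_{\mu\lambda}\,g^{\nu\varsigma}\big(\Gamma(g)-\Gamma(g_1)\big)^\lambda_{\nu\varsigma}$. The equation
\begin{equation}\label{red}
E(g)_{\mu\nu}-\nabla_{(\mu}Z_{\nu)}-E(g_1)_{\mu\nu}=-\mathbf 1_{\PP}\,E(g_1)_{\mu\nu}
\end{equation}
has the form (\ref{wave}). Its source is smooth because $E(g_1)$ vanishes to infinite order on $\HH$. Let $u$ be its negligible solution.

In $\PP$ we have $E(g)_{\mu\nu}=\nabla_{(\mu}Z_{\nu)}$, so the Bianchi identity gives $\Box Z_\mu+R_\mu{}^\nu Z_\nu=0$. Outside $\PP$ we have $Z=0$. Since $Z$ is negligible, it vanishes everywhere by the uniqueness argument above. Thus $E(g)=0$ in $\PP$. The correction $u$ vanishes to infinite order on $\HH$, so $g$ has the prescribed horizon data, and (\ref{frame}) still holds. Finally, $g-g_0$ is negligible and supported in $|y|\leq2$, so $\tau^2g$ is smooth up to $p$.

\emph{Uniqueness.} Let $g$ and $g'$ be two such patches. Their Gaussian null charts differ negligibly, so a diffeomorphism negligibly close to the identity matches them near $\HH$. Applying (\ref{hier}) inductively to the difference shows that $g'-g$ then vanishes to infinite order on $\HH$. We may therefore redefine $g'$ to equal $g$ outside $\PP$.

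The equation for a wave map $\phi={\rm id}+\xi$ from $g'$ to $g$ has the form (\ref{wave}), with $g'$ in place of $g_1$. Its source is the contracted difference of the Christoffel symbols, which is negligible and supported in $\PP$. The solution is a diffeomorphism at late times, and it is the identity on $\HH$ and outside $\PP$.

Now take $g$ as the background in (\ref{red}). The metric $\phi_*g'$ has $Z=0$ and solves (\ref{red}), whose source now vanishes. Its difference from $g$ is negligible and supported in $\PP$. Hence $\phi_*g'=g$.
\end{proof}

This proof makes no use of the dimension of spacetime, so Lemma \ref{L3} also holds in higher dimensions, with the corresponding constraints.

\subsection{Proof of the theorem}

For (A), the two patches have the same coefficients $a_n$. By Lemma \ref{L2}, they differ negligibly after a frame-preserving change of coordinates. By the uniqueness in Lemma \ref{L1}(ii), their horizon data are equal. By Lemma \ref{L3}, they are isometric.

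For (B), Lemma \ref{L2} gives a formal solution $g_0$ with the prescribed $a_n$. It is unique up to changes that do not affect the asymptotic series of $w$ and $j$. Apply Lemma \ref{L1}(ii) with $j_*=\Pi j_0$, and then Lemma \ref{L3}.

For (C), take the given patch as $g_0$, and apply the same two lemmas with $j_*=\Pi j+\delta j$. \qed

\section{Cosmological horizons}

\subsection{The entropy of a radiating horizon}

By part (A), the supertranslation charges are functionals of the $l\geq2$ superrotation charges. This includes the zero mode, and we can compute how it approaches the Gibbons--Hawking value $S_{\rm GH}=\pi/G$.

Let $j_n$ be the first nonzero coefficient of $j$. By the proof of Lemma \ref{L2}, the metric agrees with de Sitter space below degree $n$ in suitable coordinates. So $j_n\in\YY_n$, and $\sigma=\sigma_ne^{-nv}+\dots$ with $\dv_\gamma\sigma_n=n\,j_n$. Equation (\ref{Ray}) gives $\theta=|\sigma_n|^2e^{-2nv}/(2n+1)+\dots$. On harmonics of degree $l$ one has $\|\dv_\gamma\sigma\|^2=\frac12(l-1)(l+2)\|\sigma\|^2$, with $L^2$ norms on the unit sphere. Integrating $\dot{\mathcal A}=\oint\sqrt q\,\theta$ from infinity, we find
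\begin{equation}\label{S}
S(v)=S_{\rm GH}-\frac{n\,e^{-2nv}}{4G(2n+1)}\sum_{l=2}^{n-1}\frac{\|j_{n,l}\|^2}{(l-1)(l+2)}+O\big(e^{-(2n+1)v}\big),
\end{equation}
where $j_{n,l}$ is the part of $j_n$ of degree $l$. The result of \cite{DG} for de Sitter space is the case in which all superrotation charges vanish. By (A), de Sitter space is the only regular patch with that property.

As an example, take the Kasner--de Sitter solution, for which $h=\delta$ and $D$ is a constant traceless matrix. Here $\WW$ is purely electric and equal to $-\frac32D$. So $\psi_{AB}$ is $-3$ times the trace-free part of $D(\partial_Az,\partial_Bz)$. Equations (\ref{key}) and (\ref{S}) give
\begin{equation}
j_3=\tfrac14\,d\big(D_{ij}z^iz^j\big),\qquad
\frac{S}{S_{\rm GH}}=1-\frac{3}{560}\,{\rm tr}D^2\,e^{-6v}+\dots
\end{equation}
In general, the ten charges in $\YY_3$ measure the five components of $D$ and the five components of the Cotton--York tensor at $p$. The higher $a_n$ measure their derivatives. At linear order the $a_n$ are the amplitudes of quasinormal modes.

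\subsection{Earlier times and the region behind the horizon}

The reconstruction extends back along the horizon. Suppose that the horizons of two regular patches are smooth for $v>v_0$, and that all their charges agree there. The theorem identifies the patches at late times. Lemma \ref{L1}(i) then identifies the horizon data for all $v>v_0$, however strong the radiation is. A late spacelike slice of the patch, together with the part of $\HH$ between $v_0$ and that slice, therefore carries the same data in both spacetimes. Its past domains of dependence are developments of a single initial value problem of the kind treated in \cite{Rendall}.

The charges also constrain what lies behind the horizon. By Lemma \ref{L2}, they fix the whole Taylor series of $(h,D)$ at $p$, up to diffeomorphisms and conformal rescalings. Consider two solutions that are vacuum in a full neighborhood of $p$, have analytic data $(h,D)$, and have the same $a_n$. Their data are related by a formal conformal map. This map intertwines the exponential maps of the two conformal Cartan connections \cite{Sharpe}. Those are analytic, so the map converges. The data are thus equivalent near $p$, and Friedrich's uniqueness theorem \cite{Friedrich} shows that the spacetimes are isometric in a neighborhood of $p$. That neighborhood includes points the observer never sees.

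\subsection{Five dimensions}

On a horizon sphere of dimension $r$, the one-form $j$ has $r$ components and the shear has $\frac12r(r+1)-1$. These numbers agree only for $r=2$. For $r=3$ the mismatch leads to exact counterexamples.

Let $\lambda^1,\lambda^2,\lambda^3$ be left-invariant one-forms that are orthonormal on the unit three-sphere. Choose constants with $\sum_ic_i=0$ and $\sum_ic_i^2=1$, put $f(v)=\exp(-e^v)$, and consider the horizon data
\begin{equation}
q=e^{2b(v)}\sum_{i=1}^3e^{2c_if(v)}(\lambda^i)^2,\qquad\omega=0 .
\end{equation}
The expansion $\theta=3\dot b$ is constant on each cut. The shear has eigenvalues $c_i\dot f$. It is diagonal in this frame, and hence divergence-free. So the Damour equation holds identically, and the Raychaudhuri equation becomes
\begin{equation}
\dot\theta=\theta-\tfrac13\theta^2-\dot f^2 .
\end{equation}
The contraction argument of Lemma \ref{L1} gives a unique negligible solution $b$, and this solution does not depend on the $c_i$. Lemma \ref{L3}, with five-dimensional de Sitter space as $g_0$, then gives a regular patch for each choice of the $c_i$.

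All these patches have $w=e^{3b}$ and $j=0$, so all their charges agree at all times. They are not all isometric. For $c=(1,-1,0)/\sqrt2$ the shear is degenerate everywhere on the horizon, while for $c=(1,1,-2)/\sqrt6$ it is degenerate nowhere. This property does not depend on the choice of cuts or on the scaling of the generators.

\section{Conclusions}

We have shown that the Noether charges of a cosmological horizon, followed in time, are a complete set of observables for the late-time patch of four-dimensional vacuum gravity. The superrotation charges with $l\geq2$ already suffice. Their free part consists of $2(n^2-4)$ numbers at each order $e^{-nHv}$, together with an arbitrary rapidly decreasing remainder. The supertranslation charges, and the entropy among them, are determined by these data. This answers the question raised in \cite{DG} for vacuum spacetimes with a smooth future infinity, and the five-dimensional examples show that the answer depends on the dimension.

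The theorem does not cover matter fields, or patches that contain a black hole at late times. In the latter case Lemma \ref{L1}(i) still recovers the data on each horizon from its charges and one cut. Reconstructing the region between the horizons would require a scattering theory that we have not developed here. We have also imposed the field equations only in the patch, and have not constructed global extensions of the solutions in (B) and (C).

Finally, the result is classical. It shows that the outgoing gravitational radiation can be read from the history of the superrotation charges. Whether the corresponding operators separate the states of the quantum theory remains open.

\end{document}
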